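# ON THE EXACT RANGE OF THE PITERBARG PROPERTY IN A STORAGE MODEL WITH SELF-SIMILAR INPUT

Claude

*Autonomous unpublished manuscript*

Let $X$ be a locally bounded $H$-self-similar process, and let $Y(t)=\sup_{s\ge t}(X(s)-X(t)-c(s-t)^\gamma)$, where $c>0$ and $\gamma>H$. We ask for which windows $[0,t(u)]$ the supremum and the infimum of $Y$ exceed a high level $u$ with asymptotically equal probabilities. For infinitely divisible $X$ with subexponential tails, we give a necessary and sufficient condition on the Lévy measure. It allows a Gaussian component, and needs neither positive decrease nor a bound on the left tail. For general self-similar $X$ with $H\neq1$, we prove explicit necessary conditions on $t(u)$. Under positive decrease and a tail balance condition, these determine the admissible regular windows exactly when $H>1$, and when the tail is regularly varying. For $H<1$ they confine the critical exponent to $[H,2]$, and every value in this interval occurs.

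**1. Introduction.** Let $X=\{X(t)\}_{t\ge0}$ be self-similar with index $H>0$ ($H$-s.s.). Fix $c>0$ and $\gamma>H$. The *storage process* with input $X$ is

$$Y(t)=\sup_{s\ge t}\,(X(s)-X(t)-c(s-t)^\gamma),\qquad t\ge0.\tag{1.1}$$

We call a positive function $t(u)$ a *window*. The *generalized Piterbarg property* holds for this window if, as $u\to\infty$,

$$\mathbf P\Big\{\sup_{s\in[0,t(u)]}Y(s)>u\Big\}\sim\mathbf P\{Y(\hat t(u))>u\}\qquad\text{whenever }0\le\hat t(u)\le t(u),\tag{1.2}$$

and the *strong Piterbarg property* holds if

$$\mathbf P\Big\{\sup_{s\in[0,t(u)]}Y(s)>u\Big\}\sim\mathbf P\Big\{\inf_{s\in[0,t(u)]}Y(s)>u\Big\}.\tag{1.3}$$

Clearly (1.3) implies (1.2), and both pass to shorter windows. We say that a property holds *on the scale* $t$ if it holds for $Kt(u)$, for every $K>0$. The *Piterbarg property* is (1.2) on the scale $t\equiv1$.

Throughout, we use the variables

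$$x=u^{1-H/\gamma},\qquad\tau=\tau(x)=t(u)u^{-1/\gamma}.$$

With $f(d)=1+cd^\gamma$, define for a path $y$

$$Z_r(y)=\sup_{s\ge r}\frac{y(s)-y(r)}{f(s-r)},\qquad\overline Z_\tau=\sup_{0\le r\le\tau}Z_r,\qquad\underline Z_\tau=\inf_{0\le r\le\tau}Z_r.$$

Put $G(x)=\mathbf P\{Z_0(X)>x\}$, which equals $\mathbf P\{Y(0)>u\}$. When $X$ is infinitely divisible (i.d.) with Lévy measure $\nu$, put $R(x)=1\wedge\nu\{Z_0>x\}$.

Piterbarg (2001) discovered (1.2) for fractional Brownian motion. Albin and Samorodnitsky (2004) named the properties above, and proved (1.3) for i.d. inputs in their Theorem 2(ii). They assume that $X$ has no Gaussian component, and that $R$ is subexponential with positive decrease. They also assume that $\tau^{H\wedge1}=o(v(x)/x)$ for some $v(x)=O(x)$ with $R(x-v(x))\sim R(x)$, and they impose a bound on the left tail. That bound is met when

$$\mathbf P\Big\{\inf_{[0,1]}X<-z\Big\}=O\Big(\mathbf P\Big\{\sup_{[0,1]}X>z\Big\}\Big)\qquad\text{as }z\to\infty.\tag{1.4}$$

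In the converse direction they treat one family of inputs, with Weibull-type tails of index $\alpha$. For $H<1$, the range $H+H/\alpha\le\gamma<H+1/\alpha$ is left undecided for that family.

The later work that we know of concerns Gaussian inputs. Dębicki and Kosiński (2014) proved (1.3) for fractional Brownian motion, and Dębicki and Liu (2016) found the optimal windows for a large class of Gaussian processes with stationary increments. Those results come from exact Gaussian asymptotics.

Here we characterize the property for windows satisfying a mild regularity condition (Section 2.1), which includes all constants and all powers up to $u^{1/\gamma}$. Theorem 1 shows that, for i.d. $X$ with $R$ subexponential, the strong property holds on the scale $t$ if and only if

$$\nu\{\overline Z_{K\tau}>x\}\sim\nu\{\underline Z_{K\tau}>x\}\qquad\text{for every }K>0.\tag{1.5}$$

No other hypothesis on the tails is needed.

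Theorem 2 is an explicit converse, and it does not use infinite divisibility. For $p>0$, consider the condition

$$I(p):\qquad G(xe^{L\tau(x)^p})\sim G(x)\qquad\text{for every }L\in\mathbb R.$$

When $G$ has positive decrease and (1.4) holds, the outcome for both (1.2) and (1.3) is as follows.

| | sufficient | necessary |
|---|---|---|
| $H<1$ | $I(H)$ | $I(2)$ |
| $H=1$ | $I(1)$ | no restriction in general |
| $H>1$ | $I(1)$ | $I(1)$ |

The first column is essentially due to Albin and Samorodnitsky. The second is new. For $H<1$, every $I(p)$ with $p\in[H,2]$ is the exact condition for some i.d. input, so neither entry can be improved. For inputs with independent increments the exact condition is $I(1)$, whatever $H$ is. This settles the undecided range mentioned above.

Section 2 collects preliminaries, Section 3 contains the results and their proofs, and Section 4 gives examples.

**2. Functions, paths and processes.**

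2.1. *Tails and windows.* Let $F$ be positive and nonincreasing, with $F(\infty)=0$. We write $F\in\mathcal S$ if $F$ is asymptotic to the tail of a subexponential distribution. Then $F(x+D)\sim F(x)$ for each $D$. If $\eta_1,\eta_2,\ldots\ge0$ have a common subexponential law, $N$ is Poisson with mean $\lambda$, $\eta_0\ge0$ has an exponential moment, and all these are independent, then

$$\mathbf P\{\eta_0+\eta_1+\cdots+\eta_N>x\}\sim\lambda\mathbf P\{\eta_1>x\}\tag{2.1}$$

[Embrechts, Goldie and Veraverbeke (1979)].

We write $F\in PD$ (*positive decrease*) if $\limsup F(\lambda x)/F(x)<1$ for some $\lambda>1$. By iteration, this gives

$$\lim_{\lambda\to\infty}\limsup_{x\to\infty}F(\lambda x)/F(x)=0.\tag{2.2}$$

A window is *regular* if $\tau$ is eventually nonincreasing and $\liminf\tau(2x)/\tau(x)>0$. Then $\tau$ is eventually bounded, and $\tau(x')\asymp\tau(x)$ when $x'\asymp x$. For a regular window it suffices to check $I(p)$ for one $L>0$, since a bounded number of steps $x\mapsto xe^{L\tau(x)^p}$ crosses any interval $[xe^{-L'\tau^p},xe^{L'\tau^p}]$.

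If $G\in PD$, then $I(p)$ forces $\tau\to0$. If $G$ is regularly varying with negative index, $I(p)$ is equivalent to $\tau\to0$. If $G(x)\sim g(x)e^{-Ax^\alpha}$ with $g$ regularly varying, it is equivalent to $\tau^px^\alpha\to0$, which for constant windows means $\gamma<H+p/\alpha$.

2.2. *Self-similar processes.* From now on $X$ is $H$-s.s., separable, continuous in probability and a.s. locally bounded, and $G(x)>0$ for all $x$. Notice that $X(0)=0$. Put $\|y\|=\sup_s|y(s)|/f(s)$.

The first lemma shows that $Y$ is always finite. Its proof is the standard argument for sublinear growth of stationary sequences [cf. Tanny (1974) and O'Brien (1982)].

LEMMA 1. *Almost surely, $X(s)=o(s^\gamma)$ as $s\to\infty$. In particular, $\|X\|<\infty$.*

PROOF. The sequence $h_n=\log(1\vee2^{-nH}\sup_{[0,2^n]}|X|)$ is stationary, and $h_{n+1}-h_n\ge-H\log2$. The variables $h_1\wedge m-h_0\wedge m$ obey the same lower bound and have mean zero. So $h_1-h_0$ is integrable, by Fatou's lemma. By the ergodic theorem $h_n/n$ converges a.s. The limit is zero, since $h_n/n\to0$ in probability. $\square$

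There is a constant $C_0$ such that

$$f(s)\le e^{C_0r^{\gamma\wedge1}}f(s-r)\qquad\text{for }0\le r\le s.\tag{2.3}$$

This follows from subadditivity of $d^\gamma$ if $\gamma\le1$, and from boundedness of $f'/f$ if $\gamma>1$. Consequently

$$|Z_r(y)-Z_r(y')|\le2e^{C_0r^{\gamma\wedge1}}\|y-y'\|.\tag{2.4}$$

The functionals $Z_r$ and $\overline Z_\tau$ are nonnegative and subadditive. If $y(0)=0$ and $r\le\tau$, then $y(s)\le(Z_r(y)+\sup_{[0,\tau]}y^+)f(s)$ for all $s$, and $y(s)-y(r)\le Z_0(y)f(s)+\sup_{[0,\tau]}y^-$. Hence

$$Z_0(y)-\sup_{[0,\tau]}y^+\le\underline Z_\tau(y)\le Z_0(y)\le\overline Z_\tau(y)\le e^{C_0\tau^{\gamma\wedge1}}Z_0(y)+\sup_{[0,\tau]}y^-.\tag{2.5}$$

For the process $X$, the parameters $r$ and $s$ in $Z_0$, $\overline Z_\tau$ and $\underline Z_\tau$ may be restricted to the rationals. This is how the functionals are understood under $\nu$. For suprema the claim follows from separability. For the infimum, given $r\in(0,\tau]$, take rationals $r_n\to r$ in $[0,\tau]$ along which $X$ attains its upper limit. This limit is at least $X(r)$ (at $r=\tau$, by continuity in probability), so (2.3) gives $\limsup Z_{r_n}(X)\le Z_r(X)$.

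Let $S_ay(s)=a^{-H}y(as)$, so that $S_aX\overset d=X$. With $a=u^{1/\gamma}$, we have $Y(ar)>u$ if and only if $Z_r(S_aX)>x$. Therefore

$$\mathbf P\Big\{\sup_{[0,t]}Y>u\Big\}=\mathbf P\{\overline Z_\tau(X)>x\},\qquad\mathbf P\Big\{\inf_{[0,t]}Y>u\Big\}=\mathbf P\{\underline Z_\tau(X)>x\}.$$

For the second identity, note that by Lemma 1 only bounded values of $s-r$ matter on each path.

We shall also use

$$Z_r(S_ay)=\sup_{s\ge ar}\frac{y(s)-y(ar)}{f_a(s-ar)},\qquad\text{where }f_a(d)=a^Hf(d/a).\tag{2.6}$$

With $q(w)=\log(1+ce^{\gamma w})-Hw$, we have

$$f_{e^v}(d)=d^He^{q(\log d-v)},\qquad|q'|\le\gamma,\qquad0<q''\le\gamma^2/4.\tag{2.7}$$

The function $q$ has a unique minimum point $w_*$. Put $d_*=e^{w_*}$ and $\kappa=e^{q(w_*)}$. Then $f_a(d)\ge\kappa d^H$, with equality when $d=ad_*$.

2.3. *I.d. processes.* Let $X$ be i.d., possibly with a Gaussian component. We regard it as a process on $T=\mathbb Q\cap[0,\infty)$, with Lévy measure $\nu$ on $\mathbb R^T$. The following facts are known [cf. Rosiński and Samorodnitsky (1993)]; we include the short proof.

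LEMMA 2. *We have $\nu\{\|y\|>b\}\to0$ as $b\to\infty$. If $\lambda=\nu\{\|y\|>b\}<\infty$, then*

$$X\overset d=X_0+W_1+\cdots+W_N,\tag{2.8}$$

*where the $W_i$ are the points of a Poisson process with intensity $\nu$ on $\{\|y\|>b\}$, the process $X_0$ is independent of them, and $\|X_0\|$ has an exponential moment.*

PROOF. Let $X'$ be an independent copy of $X$. For finite $T'\subset T$, let $\Lambda$ be the symmetric Lévy process in $\mathbb R^{T'}$ with $\Lambda(1)\overset d=(X-X')|_{T'}$. A jump of norm greater than $2b$ forces $\sup_{[0,1]}\|\Lambda\|>b$. Lévy's inequality and $T'\uparrow T$ thus give

$$1-e^{-2\nu\{\|y\|>2b\}}\le2\mathbf P\{\|X-X'\|>b\}.$$

The first claim follows from Lemma 1.

Splitting $\nu$ gives (2.8), with $\|X_0\|<\infty$ a.s. Now form $\Lambda$ from $X_0$, so that its jumps have norm at most $b$. Choose $b'$ with $\mathbf P\{\|X_0-X_0'\|>b'\}\le1/4$. Lévy's inequality and the strong Markov property give $\mathbf P\{\sup_{[0,1]}\|\Lambda\|>n(b+b')\}\le2^{-n}$, uniformly in $T'$. Hence $\|X_0-X_0'\|$ has an exponential moment, and so has $\|X_0\|$, by Fubini's theorem. $\square$

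**3. Criteria for the Piterbarg properties.** We begin with i.d. inputs. The functionals in (1.5) change with the level, and $\underline Z_\tau$ is not subadditive. We therefore need a uniform version of Theorem 2.1 of Rosiński and Samorodnitsky (1993). The method of isolating one large path is theirs.

PROPOSITION 1. *Let $X$ be i.d. with $R\in\mathcal S$, and fix $B,C,z_0,\varepsilon>0$. There are $D$ and $x_0$ such that the following statements hold for all $x\ge x_0$ and all measurable $\Phi$ with $\Phi(0)=0$ and $|\Phi(y)-\Phi(y')|\le C\|y-y'\|$.*

(i) $\mathbf P\{\Phi(X)>x\}\ge(1-\varepsilon)\nu\{\Phi>x+D\}$.

(ii) *Suppose that $\Phi\le\Psi$, where $\Psi$ is measurable and subadditive, $0\le\Psi\le C\|\cdot\|$, and $\nu\{\Psi>z\}\le BR(z)$ for $z_0\le z\le x$. Then*

$$\mathbf P\{\Phi(X)>x\}\le\nu\{\Phi>x-D\}+\varepsilon R(x).$$

PROOF OF (i). We use (2.8), and put $V=\|X_0\|+\sum_i\|W_i\|$. The set $A=\{\Phi>x+D\}$ lies in $\{\|y\|>x/C\}$, so $\nu(A)\to0$ uniformly in $\Phi$. We have $\Phi(X)>x$ if exactly one $W_i$ falls in $A$, and the sum of $X_0$ and the points outside $A$ has norm at most $D/C$. These two events are independent. Hence

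$$\mathbf P\{\Phi(X)>x\}\ge\nu(A)e^{-\nu(A)}\mathbf P\{CV\le D\},$$

and it remains to take $D$ large. $\square$

PROOF OF (ii). For $M>0$, the event $\{\Phi(X)>x\}$ is covered by

$$E_1=\{\Phi(W_i)>x-D\text{ for some }i\},$$
$$E_2=\{\Psi(W_i)>x-M\text{ and }C\|X-W_i\|>D\text{ for some }i\},$$
$$E_3=\{\Psi(X)>x\text{ and }\Psi(W_i)\le x-M\text{ for all }i\}.$$

By the Mecke formula for Poisson processes,

$$\mathbf P(E_1)\le\nu\{\Phi>x-D\},\qquad\mathbf P(E_2)\le BR(x-M)\mathbf P\{C\|X\|>D\}.$$

Let $\eta_1,\eta_2,\ldots$ be independent, with tail $1$ on $[0,z_0)$ and $1\wedge(BR/\lambda)$ on $[z_0,\infty)$. They dominate the variables $\Psi(W_i)\wedge x$ stochastically. Put $\Sigma=C\|X_0\|+\sum_{i\le N}\eta_i$ and $\eta^*=\max_{i\le N}\eta_i$, an empty maximum being zero.

On $E_3$, the sum $C\|X_0\|+\sum_i(\Psi(W_i)\wedge x)$ exceeds $x$. It still exceeds $M$ after the largest $\Psi(W_i)\wedge x$ is removed. Both conditions are increasing in each summand, so

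$$\mathbf P(E_3)\le\mathbf P\{\Sigma>x,\ \Sigma-\eta^*>M\}\le\mathbf P\{\Sigma>x\ge\eta^*\}+\mathbf P\{\eta^*>x,\ \Sigma-\eta^*>M\}.$$

The first term on the right is $o(R(x))$, because $\mathbf P\{\Sigma>x\}\sim BR(x)\sim\mathbf P\{\eta^*>x\}$ by (2.1). The second is at most $BR(x)\mathbf P\{\Sigma>M\}$, by the Mecke formula. The law of $\Sigma$ does not depend on $\Phi$, $\Psi$ or $x$. Now choose first $M$, then $D$, and then $x_0$. $\square$

THEOREM 1. *Let $X$ be i.d. with $R\in\mathcal S$. Then $\mathbf P\{Y(0)>u\}\sim R(x)$. For a regular window $t$, the following hold.*

(i) *$\mathbf P\{\sup_{[0,t(u)]}Y>u\}\sim R(x)$ if and only if $\nu\{\overline Z_\tau>x\}\sim R(x)$.*

(ii) *$\mathbf P\{\inf_{[0,Kt(u)]}Y>u\}\sim R(x)$ for every $K>0$ if and only if $\nu\{\underline Z_{K\tau}>x\}\sim R(x)$ for every $K>0$.*

*In particular, the strong Piterbarg property holds on the scale $t$ if and only if (1.5) holds.*

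PROOF. Since $\tau$ is bounded, (2.4) provides a common constant $C$ for the functionals to which we apply Proposition 1. Taking $\Phi=\Psi=Z_0$ gives $G\sim R$. As $\underline Z_\tau\le Z_0\le\overline Z_\tau$, only upper bounds are at issue in (i), and only lower bounds in (ii). For the same reason, the last assertion follows from (i) and (ii). $\square$

PROOF OF (i). Assume the relation for $\nu$. Since $\tau$ is nonincreasing, there is a $z_0$ such that

$$\nu\{\overline Z_{\tau(x)}>z\}\le\nu\{\overline Z_{\tau(z)}>z\}\le2R(z)\qquad\text{for }z_0\le z\le x.$$

Proposition 1(ii), with $\Phi=\Psi=\overline Z_{\tau(x)}$, gives

$$\mathbf P\{\overline Z_{\tau(x)}(X)>x\}\le\nu\{\overline Z_{\tau(x-D)}>x-D\}+\varepsilon R(x)\sim(1+\varepsilon)R(x).$$

Conversely, assume the relation for $\mathbf P$. Proposition 1(i), at the level $x-D$, gives

$$(1-\varepsilon)\nu\{\overline Z_{\tau(x)}>x\}\le\mathbf P\{\overline Z_{\tau(x-D)}(X)>x-D\}\sim R(x).\qquad\square$$

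PROOF OF (ii). Given $K$, choose $K'$ with $K\tau(x)\le K'\tau(2x)$ for large $x$. Then $\underline Z_{K\tau(x)}\ge\underline Z_{K'\tau(x+D)}$ eventually, for any $D$. The two parts of Proposition 1, with $\Phi=\underline Z_{K\tau(x)}$ and $\Psi=Z_0$, give

$$\mathbf P\{\underline Z_{K\tau(x)}(X)>x\}\ge(1-\varepsilon)\nu\{\underline Z_{K'\tau(x+D)}>x+D\},$$
$$\nu\{\underline Z_{K\tau(x)}>x\}\ge\mathbf P\{\underline Z_{K'\tau(x+D)}(X)>x+D\}-\varepsilon R(x).$$

These are the two implications. $\square$

We turn to necessary conditions, and no longer assume that $X$ is i.d. The idea is to study the stationary process $v\mapsto\log Z_0(S_{e^v}X)$. Under (1.2), this process is unlikely to have a local maximum at a high level. That in turn keeps its marginal law from putting much mass in a thin band. The first step rests on a statement about individual paths.

LEMMA 3. *Let $y(0)=0$ and $Z_0(y)>1$. The constants below depend only on $H$, $\gamma$ and $c$.*

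(i) *If $H<1$, there are $b,\beta,\rho_0>0$ and $k\in\mathbb N$ such that the following holds for $0<\rho\le\rho_0$, with $h=b\rho$ and $\eta=\beta h^2$. If $Z_\rho(y)>1$, then $\overline Z_{2\rho}(S_{e^{jh}}y)>e^\eta$ for some integer $|j|\le k$.*

(ii) *There are $\beta,\rho_0>0$ such that, for $0<\rho\le\rho_0$, with $h=\rho$ and $\eta=\beta\rho$, at least one of the following holds:*

$$Z_0(S_{e^h}y)\vee Z_0(S_{e^{-h}}y)>e^\eta,\qquad Z_\rho(y)>e^\eta,\qquad y(\rho)>\eta.$$

PROOF OF (i). Put $\beta=q''(w_*)/2$. We choose $b\le1/(12d_*)$ below, then $k\ge3/(bd_*)$, and finally $\rho_0$ small, with $e^{kb\rho_0}\le2$. If the conclusion fails, then (2.6) gives

$$y(s)-y(r)\le e^\eta f_{e^{jh}}(s-r)\qquad\text{for }r\in\{0,\rho\},\ s\ge r,\ |j|\le k.\tag{3.1}$$

By assumption, there are $d_0,d_1>0$ with $y(d_0)>f(d_0)$ and $y(\rho+d_1)-y(\rho)>f(d_1)$. For $w=\log d_i$, (2.7) and (3.1) show that $q(w)-q(w\pm h)<\eta$ for both signs. If $w\ge w_*+2h$, convexity gives

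$$q(w)-q(w-h)\ge q(w_*+2h)-q(w_*+h)\sim3\beta h^2,$$

which is impossible for small $h$. The case $w\le w_*-2h$ is similar. Hence $|d_i-d_*|\le3d_*h\le\rho/4$.

If $|d-d_*|\le2\rho$, then $|\log d-jh-w_*|\le h$ for some $|j|\le k$. For that $j$ we have $f_{e^{jh}}(d)\le e^{\gamma^2h^2/8}\kappa d^H$. Exchanging the end points of the two increments, and writing $C_1=\beta+\gamma^2/8$, we obtain from (3.1)

$$\begin{aligned}\kappa(d_0^H+d_1^H)&\le f(d_0)+f(d_1)\\&<[y(d_0)-y(\rho)]+[y(\rho+d_1)-y(0)]\\&\le e^{C_1h^2}\kappa\big((d_0-\rho)^H+(d_1+\rho)^H\big).\end{aligned}$$

Thus $\Delta=d_0^H+d_1^H-(d_0-\rho)^H-(d_1+\rho)^H$ is at most $4C_1(2d_*)^Hb^2\rho^2$. On the other hand, $d_1-d_0+\rho\ge\rho/2$, so

$$\Delta=H\int_0^\rho\big[(d_0-\rho+s)^{H-1}-(d_1+s)^{H-1}\big]\,ds\ge\tfrac12H(1-H)(2d_*)^{H-2}\rho^2.$$

For $b$ small enough this is a contradiction. $\square$

PROOF OF (ii). Take $d$ with $y(d)>f(d)$, and put $w=\log d$. Let $\rho\le1/2$ and $\beta\le\min|q'(w_*\pm1/2)|$. If $|w-w_*|\ge1$, then $q(w)-q(w\pm\rho)\ge\beta\rho$ for one of the signs. By (2.6) and (2.7), the first alternative holds.

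Otherwise $d\in[d_*/e,ed_*]$. Since $f'$ is bounded away from zero on compact subsets of $(0,\infty)$, we have $f(d)-\beta\rho\ge e^{\beta\rho}f(d-\rho)$ for all such $d$, when $\beta$ and $\rho_0$ are small. If $y(\rho)\le\eta$, it follows that

$$Z_\rho(y)\ge\frac{y(d)-y(\rho)}{f(d-\rho)}>e^\eta.\qquad\square$$

LEMMA 4. *Fix $A\ge0$ and $k\in\mathbb N$. For each $x$, let $\{g_j\}_{j\in\mathbb Z}$ be a stationary sequence. Assume that a.s. it is either identically $-\infty$, or finite with*

$$g_{j+1}-2g_j+g_{j-1}\ge-A\qquad\text{for all }j.\tag{3.2}$$

*Put $\pi=\mathbf P\{g_0>0\}$. Suppose that, as $x\to\infty$,*

$$\mathbf P\Big\{g_0>m,\ \max_{|j|\le k}g_j\le m+1\Big\}=o(\pi)\qquad\text{for each integer }m\ge0.\tag{3.3}$$

*Then $\mathbf P\{0<g_0\le L\}=o(\pi)$ for each $L>0$.*

PROOF. Fix integers $\ell\ge L+Ak^2$ and $n\ge1$. Call $i$ a *peak* if $g_i>m$ and $\max_{|j-i|\le k}g_j\le m+1$ for some integer $m$ with $0\le m\le\ell+An^2$. By (3.3), the probability of a peak in $[-k\ell-n,k\ell+n]$ is $o(\pi)$.

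Suppose that there is no such peak, and that $0<g_0\le L$. Starting at $0$, and using $m=0,\ldots,\ell-1$ in turn, we find $i$ with $|i|\le k\ell$ and $g_i>\ell$. Let $J$ be the maximal run of consecutive integers that contains $i$ and on which $g>L$. We claim that $J$ has at least $n$ elements.

Assume not. Then $g\le L$ at the two neighbors of $J$, and (3.2) gives $g\le L+An^2/8$ on $J$. Let $M>\ell$ be the maximum of $g$ on $J$, attained at $i^*$. Since $g_{i^*\pm1}\le M$, repeated use of (3.2) gives

$$g_{i^*\pm j}\ge M-Aj(j+1)/2>L\qquad\text{for }0\le j\le k.$$

Hence $[i^*-k,i^*+k]\subset J$, and $i^*$ is a peak with $m=\lceil M\rceil-1$. This contradiction proves the claim.

As $0\notin J$, the run has a left end point in $[1,k\ell]$ or a right end point in $[-k\ell,-1]$. Let $F_j$ be the event that $j$ is the left end point of a run of at least $n$ terms exceeding $L$. The events $F_{1-n},\ldots,F_0$ are disjoint and equally likely, and each implies $g_0>0$. So $\mathbf P(F_j)\le\pi/n$, and the same bound holds for right end points. Thus

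$$\mathbf P\{0<g_0\le L\}\le2k\ell\pi/n+o(\pi).$$

Since $\ell$ does not depend on $n$, we may let $n\to\infty$. $\square$

THEOREM 2. *Let $X$ be as in Section 2.2, and suppose that (1.2) holds for a regular window $t$.*

(i) *If $H<1$, then $I(2)$ holds.*

(ii) *If $H>1$, and either $G\in PD$ or $\tau\not\to0$, then $I(1)$ holds.*

*In particular, if $H\ne1$ and $G$ is not slowly varying, then (1.2) fails for every window with $\liminf t(u)u^{-1/\gamma}>0$.*

PROOF. Since $\hat t(u)$ in (1.2) is arbitrary, we have

$$\sup_{0\le r\le\tau(x)}\mathbf P\{\overline Z_{\tau(x)}(X)>x\ge Z_r(X)\}=o(G(x)).\tag{3.4}$$

If $\tau\to0$, put $\rho=\tau(2x)/2$. Otherwise, let $\rho$ be a small constant, at most half the limit of $\tau$. In both cases $\rho\asymp\tau(x)$. Take $h$ and $\eta$ from Lemma 3(i) if $H<1$, and from Lemma 3(ii) if $H>1$. Put $x_m=xe^{m\eta}$. For each fixed $m\ge0$, we have $2\rho\le\tau(x_m)$ when $x$ is large.

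Consider the stationary sequence

$$g_j=\eta^{-1}\log\big(Z_0(S_{e^{jh}}X)/x\big),$$

for which $\pi=G(x)$. By (2.6) and (2.7),

$$\log Z_0(S_{e^v}X)=\sup_{d>0}\{\log X(d)^+-H\log d-q(\log d-v)\}.$$

Unless it is identically $-\infty$, this function of $v$ is Lipschitz with constant $\gamma$, and becomes convex when $\gamma^2v^2/8$ is added. Hence (3.2) holds, with $A=\gamma^2/(4\beta)$ if $H<1$, and with $A=2\gamma/\beta$ if $H>1$.

Once (3.3) is verified, Lemma 4 gives $G(xe^{L\eta})\sim G(x)$ for all $L>0$. This proves (i) and (ii), as $\eta\asymp\tau^2$ and $\eta\asymp\tau$, respectively. The last assertion follows by shortening the window to $\theta u^{1/\gamma}$, for which each $I(p)$ means that $G$ is slowly varying. Write $E$ for the event in (3.3). $\square$

PROOF OF (i). Lemma 3(i), applied to $y=X/x_m$, shows that $E$ is contained in

$$\{Z_0(X)>x_m\ge Z_\rho(X)\}\ \cup\bigcup_{|j|\le k}\{\overline Z_{2\rho}(S_{e^{jh}}X)>x_{m+1}\ge Z_0(S_{e^{jh}}X)\}.$$

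By (3.4) and self-similarity, each of these events has probability $o(G(x))$. Here we use that $x_m\ge x$. $\square$

PROOF OF (ii). For any $k\ge1$, the first alternative of Lemma 3(ii) fails for $y=X/x_m$ on $E$. Therefore

$$E\subset\{Z_\rho(X)>x_{m+1}\ge Z_0(X)\}\cup\{X(\rho)>\beta\rho x_m\}.$$

The first event has probability $o(G(x))$, by (3.4). If $\tau\to0$ and $G\in PD$, take $k=1$. The second event then has probability at most

$$\mathbf P\{X(1)>\beta\rho^{1-H}x\}\le G\big(\beta\rho^{1-H}x/(1+c)\big)=o(G(x)),$$

by (2.2). If $\rho$ is constant, choose $k$ with $a=e^{-k\rho}\in[\rho/2,\rho]$. On the second event, (2.6) gives

$$Z_0(S_aX)\ge\beta\rho^{1-H}x_m/f(2)>x_{m+1},$$

provided that $\rho$ is small enough. So that event is disjoint from $E$. $\square$

For the matching sufficient condition we use the argument of Albin and Samorodnitsky (2004), with $G$ in place of $R$.

PROPOSITION 2. *Suppose that $G\in PD$ and that (1.4) holds. For any window, $I(H\wedge1)$ implies the strong Piterbarg property on the scale $t$.*

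PROOF. Recall that $\tau\to0$. Fix $K$, and put $\delta=\tau^{H\wedge1}$. By self-similarity and (1.4), there is a constant $C$ such that, for each $L$ and all large $x$,

$$\mathbf P\Big\{\sup_{[0,K\tau]}|X|>L\delta x\Big\}\le C\,G\big(LK^{-H}x/(1+c)\big).$$

By (2.2), this is eventually at most $\varepsilon G(x)$ when $L$ is large. Now (2.5) gives, for some $L'$,

$$G(xe^{L\delta})-\varepsilon G(x)\le\mathbf P\{\underline Z_{K\tau}(X)>x\}\le\mathbf P\{\overline Z_{K\tau}(X)>x\}\le G(xe^{-L'\delta})+\varepsilon G(x).$$

The result follows from $I(H\wedge1)$. $\square$

Combining this with Theorem 2, we obtain the exact range.

COROLLARY 1. *Suppose that $G\in PD$, that (1.4) holds, and that $t$ is regular.*

(i) *If $H>1$, then (1.2), (1.3) and $I(1)$ are equivalent.*

(ii) *If $H\ne1$ and $G$ is regularly varying, then (1.2), (1.3) and $t(u)=o(u^{1/\gamma})$ are equivalent.*

For i.d. $X$ with $R\in\mathcal S$, Theorem 1 allows us to replace $G$ by $R$ in all these conditions.

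Next let $X$ have independent increments. By Sato (1991), the Lévy measure of $X(1)$ has a positive tail of the form $\Pi(z)=\int_z^\infty\psi(w)\,dw/w$, with $\psi$ nonincreasing, and every self-decomposable law arises as the law of such an $X(1)$. Jumps larger than $z>0$ occur at the rate $H\psi(zs^{-H})\,ds/s$. The measure $\nu$ is carried by the paths $z\mathbf 1_{[s,\infty)}$. Those with $z<0$ have $Z_r=0$ for all $r$, so

$$\begin{aligned}\nu\{\overline Z_\tau>x\}&=H\int_0^\infty\psi\big(xf((s-\tau)^+)s^{-H}\big)\frac{ds}s,\\ \nu\{\underline Z_\tau>x\}&=H\int_\tau^\infty\psi\big(xf(s)s^{-H}\big)\frac{ds}s.\end{aligned}\tag{3.5}$$

For $\tau=0$ and large $x$, both expressions equal $R(x)$.

COROLLARY 2. *Let $X$ have independent increments, with $R\in\mathcal S\cap PD$, and let $t$ be regular. For every $H>0$, and with no condition on the negative jumps, the strong Piterbarg property holds on the scale $t$ if and only if $I(1)$ holds. If $\tau\to0$, the same is true of the generalized property.*

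PROOF. We have $\Pi((1+c)x)\le R(x)$ for large $x$, and

$$H\int_0^\varepsilon\psi(xs^{-H})\frac{ds}s=\Pi(x\varepsilon^{-H}),\qquad H\int_{1/\varepsilon}^\infty\psi(cxs^{\gamma-H})\frac{ds}s=\frac{H\,\Pi(cx\varepsilon^{H-\gamma})}{\gamma-H}.$$

By (2.2), both integrals are eventually at most $\omega(\varepsilon)R(x)$, where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

Assume $I(1)$, so that $\tau\to0$. Given $K$ and $\varepsilon$, there is an $L$ such that eventually $f(s-K\tau)\ge e^{-L\tau}f(s)$ for all $s\ge\varepsilon$. Then (3.5) gives

$$(1-\omega(\varepsilon))R(x)\le\nu\{\underline Z_{K\tau}>x\}\le\nu\{\overline Z_{K\tau}>x\}\le R(xe^{-L\tau})+\omega(\varepsilon)R(x).$$

Hence (1.5) holds.

Conversely, the strong property on the scale $t$ forces $\tau\to0$. Otherwise $K\tau\ge1/\varepsilon$ for a suitable $K$, and then $\nu\{\underline Z_{K\tau}>x\}\le\omega(\varepsilon)R(x)$, contrary to Theorem 1(ii).

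So assume that $\tau\to0$ and that (1.2) holds on the scale $t$. Put $x'=xe^{\tau(x)}$. Given $\varepsilon$, choose $K$ such that eventually $f(s-K\tau(x'))\le e^{-\tau(x)}f(s)$ for $s\in[\varepsilon,1/\varepsilon]$. By Theorem 1(i) and (3.5),

$$R(x')\sim\nu\{\overline Z_{K\tau(x')}>x'\}\ge(1-2\omega(\varepsilon))R(x).$$

This gives $I(1)$. $\square$

**4. Discussion and examples.** All windows in this section are regular.

4.1. *Independent increments.*

EXAMPLE 1. Let $\psi(z)=g(z)e^{-Az^\alpha}$, with $0<\alpha<1$ and $g$ regularly varying. This is the family in Part II of Example 5 of Albin and Samorodnitsky (2004). Their equation (4.7) gives

$$R(x)\sim Cg(x)x^{-\alpha/2}e^{-A(\kappa x)^\alpha}.$$

By Corollary 2, the Piterbarg property and its strong version hold if and only if $\gamma<H+1/\alpha$, for every $H>0$.

EXAMPLE 2. Here we leave the class $PD$. Let $\Pi$ be slowly varying. Splitting the integral for $R$ at $s=1$ gives $R\sim\gamma\Pi/(\gamma-H)$, so $R\in\mathcal S$. By (2.3) and (3.5),

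$$\nu\{\overline Z_{K\tau}>x\}\sim R(x),\qquad R(x)-\nu\{\underline Z_{K\tau}>x\}\sim\Pi(x\tau^{-H}).$$

By Theorem 1, the strong property holds for all constant windows if and only if $\Pi(u)=o(\Pi(u^{1-H/\gamma}))$. Thus it holds when $\Pi(z)\sim e^{-\sqrt{\log z}}$, and fails when $\Pi(z)\sim1/\log z$.

4.2. *Sharpness of the results.* The first example shows that (1.4) cannot be omitted from Corollary 1, and that Theorem 1 still gives the answer without it.

EXAMPLE 3. Let $X_1$ have independent increments, with $\psi(z)=1\wedge z^{-\alpha}$. Independently, let

$$X_2(t)=\sum_iz_is_i^H\mathbf 1_{[s_i,2s_i)}(t),$$

where $(\log s_i,z_i)$ are Poisson points with intensity $dv\,\mu(dz)$, and $\mu((z,\infty))=1\wedge z^{-\alpha'}$ for $z\ge0$, with $0<\alpha'<\alpha$. Put $X=X_1-X_2$.

The negative pulses contribute nothing to $R(x)\sim Cx^{-\alpha}$, or to $\nu\{\underline Z_{K\tau}>x\}$. Those with $s_i\le K\tau$ contribute an amount of exact order $\tau^{H\alpha'}x^{-\alpha'}$ to $\nu\{\overline Z_{K\tau}>x\}$, and the others contribute nothing. So the strong property holds on the scale $t$ if and only if $\tau^{H\alpha'}x^{\alpha-\alpha'}\to0$.

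EXAMPLE 4. Let $X(t)=t^H\xi$, with $\xi\ge0$ unbounded. This process is i.d. when $\xi$ is. We have $Z_r(X)=\xi n(r)$, where

$$n(r)=\sup_{d\ge0}\frac{(d+r)^H-r^H}{f(d)}.$$

If $H=1$, then $n$ is constant, and (1.3) holds for every window. So $H=1$ must be excluded from Theorem 2. If $G$ is slowly varying, then (1.3) holds on the scale $u^{1/\gamma}$ for every $H$, so that exception is needed too.

If $H<1$, then $n$ is decreasing. For small $r$ only values of $d$ near $d_*$ matter, and $n(0)-n(r)\asymp r^H$. Since $\overline Z_\tau(X)=Z_0(X)$ and $\mathbf P\{\underline Z_\tau(X)>x\}=G(xn(0)/n(\tau))$, the property (1.3) is equivalent to $I(H)$.

EXAMPLE 5. Let $H<1$, $p\in(H,2]$ and $\alpha\in(0,1)$. We construct a nondecreasing i.d. input, with $R\in\mathcal S\cap PD$, for which the strong property holds on the scale $t$ if and only if $I(p)$ holds. Define

$$\chi(s)=\begin{cases}f'(d_*)(s\wedge\varepsilon)+(s\wedge\varepsilon)^p,&s<d_*,\\ f(d_*),&s\ge d_*,\end{cases}$$

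where $\varepsilon<d_*$ is so small that $\chi(s)\le\kappa s^H/2$ for $s<d_*$. Put $X=\sum_iz_iS_{e^{v_i}}\chi$, where $(v_i,z_i)$ are Poisson points with intensity $dv\,\mu(dz)$, and $\mu((z,\infty))=e^{-z^\alpha}$ for $z\ge0$. Since $\chi$ is bounded and $p\wedge1>H$, the mean $\mathbf EX(t)$ is a finite multiple of $t^H$. So $X$ is nondecreasing, $H$-s.s. and continuous in probability.

With $n(v,r)=Z_r(S_{e^v}\chi)$, we have

$$\nu\{Z_r>x\}=\int_{\mathbb R}\exp\{-x^\alpha n(v,r)^{-\alpha}\}\,dv.\tag{4.1}$$

The formulas for $\overline Z_\tau$ and $\underline Z_\tau$ are the same, with the supremum and the infimum of $n(v,r)$ over $r\le\tau$.

By (2.6), $n(v,0)$ decays exponentially in $|v|$, and it is at most $\frac12\vee e^{q(w_*)-q(w_*-v)}$. By (2.5), when $\tau\to0$, the values of $v$ outside any fixed neighborhood of zero contribute only $O(e^{-(1+\delta)x^\alpha})$ to these integrals, for some $\delta>0$.

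For small $v$ and $r$, the supremum in (2.6) is attained at $s=d_*$. With $a=e^v$, this gives

$$n(v,r)=\frac{f(d_*)-\chi(ar)}{f_a(d_*-ar)}.$$

The slope of $\chi$ was chosen to cancel the linear term from the denominator. As $v,r\to0$, we obtain

$$\log n(v,0)\sim-\tfrac12q''(w_*)v^2,\qquad\log\frac{n(v,r)}{n(v,0)}=-\frac{(1+o(1))r^p}{f(d_*)}+O(r|v|+r^2).$$

Substitute $v=wx^{-\alpha/2}$ in (4.1) and use dominated convergence. This first gives $R(x)\sim Cx^{-\alpha/2}e^{-x^\alpha}$, so that $I(p)$ means $\tau^px^\alpha\to0$. Under that condition also $\tau x^{\alpha/2}\to0$, because $p\le2$, and (1.5) follows in the same way.

Conversely, let $p<2$, and suppose that $\tau^px^\alpha\ge\theta>0$ along a sequence. Taking $r=(\theta x^{-\alpha})^{1/p}$, we get along that sequence

$$\nu\{\underline Z_\tau>x\}\le\nu\{Z_r>x\}\sim e^{-\alpha\theta/f(d_*)}R(x),$$

so (1.5) fails. For $p=2$ the converse is Theorem 2(i).

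Examples 4 and 5 together show that, for $H<1$, every exponent $p\in[H,2]$ is critical for some i.d. input. In particular, no condition on $G$ and $t$ alone can characterize the strong property in that case. For i.d. inputs with $R\in\mathcal S$, the missing information is supplied by (1.5).
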